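\documentclass[a4paper,oneside,reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[hscale=0.72,vscale=0.76]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\NN{\mathbb{N}}
\newcommand\bbA{\mathbb{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cG{\mathcal{G}}
\newcommand\cL{\mathcal{L}}
\newcommand\cR{\mathcal{R}}
\newcommand\cS{\mathcal{S}}
\newcommand\ba{\mathbf{a}}
\newcommand\bc{\mathbf{c}}
\newcommand\bk{\mathbf{k}}
\newcommand\bfm{\mathbf{m}}
\newcommand\by{\mathbf{y}}
\newcommand\bz{\mathbf{0}}
\newcommand\Un{\mathbf{1}}
\newcommand\sA{\mathsf{A}}
\newcommand\sP{\mathsf{P}}
\newcommand\e{\mathrm{e}}
\newcommand\rd{\,\mathrm{d}}
\newcommand\ve{\varepsilon}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\allowdisplaybreaks

\title[Modal expansions for several blocks]{Harmonic sums with several
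  block-count constraints: modal expansion, Borel summation and divergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We obtain an exact modal expansion for harmonic sums over the integers in
  which several blocks of digits occur prescribed numbers of times. This
  extends Burnol's theorem on a single block. If the block whose count varies
  is not strictly interior to another one, the modal series is Borel summable
  to the harmonic sum. It converges when the shortest admissible return word
  is unique, which covers Irwin's series with conditions on several digits.
  Otherwise its terms grow factorially in general. Without the hypothesis on
  the blocks, even Borel summability can fail.
\end{abstract}

\maketitle

\section{Introduction}

Fix a radix $b\geq2$ and distinct non-empty words $w,v_1,\dots,v_r$, $r\geq0$,
over the alphabet $\Sigma_b=\{0,\dots,b-1\}$. We write $k_w(g)$ for the number
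of occurrences of $w$ in a word $g$, overlaps being allowed, and we set
$\bk(g)=(k_{v_1}(g),\dots,k_{v_r}(g))$. A positive integer is identified with
its radix-$b$ representation without leading zeros. Our subject is the family
of sums
\begin{equation}\label{eq:H}
  H_s(k,\bfm)=\sum_{\substack{n>0\\ k_w(n)=k,\ \bk(n)=\bfm}}\frac1{n^s}\;,
  \qquad s\geq1,\quad k\geq1,\quad \bfm\in\NN_0^r,
\end{equation}
the harmonic case $s=1$ being the main one.

Following Kempner \cite{kempner}, Irwin \cite{irwin} proved convergence for
$s=1$ when all the blocks are single digits. Baillie \cite{baillie} gave an
algorithm to evaluate Irwin's sums, and Schmelzer and Baillie
\cite{schmelzerbaillie} gave one for forbidden blocks. For a single block
($r=0$) of length $p=|w|$, Allouche, Hu and Morin \cite{ahm} showed that
$H_1(k)\to b^p\log b$, extending Farhi's theorem \cite{farhi} on digits. Burnol
\cite[Th.~1]{burnolmodal} recently found the exact formula behind this limit,
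the absolutely convergent \emph{modal expansion}
\begin{equation}\label{eq:burnol}
  H_1(k)=b^p\log b+\sum_{j=2}^\infty\alpha_j\lambda_j^k
  \qquad(r=0,\ k\geq1).
\end{equation}
He treats $k=0$ in the sequel \cite{burnolkempner}, which also reports on a
manuscript of Schmelzer about estimates and asymptotics (we have not seen that
manuscript). The case of several blocks is mentioned in the introduction of
\cite{burnolmodal} and left aside there. We treat it here.

We make one hypothesis, which says that $w$ is not strictly interior to any
$v_i$:
\begin{equation}\label{eq:hyp}\tag{H}
  \text{no $v_i$ has the form $uwu'$ with both $u$ and $u'$ non-empty.}
\end{equation}
It holds for any family if $w$ is a longest block. It holds for any choice of
$w$ if the family is \emph{reduced} in the sense of Guibas and Odlyzko
\cite{go}, that is, if no block is a factor of another.

A \emph{return word} is a word $g$ such that $w$ occurs exactly twice in $wg$,
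as a prefix and as a suffix. There is a unique shortest one, $g_w$. Put
$\bk^+(g)=\bk(wg)-\bk(w)$, and call a return word \emph{admissible} if
$\bk^+(g)=\bz$. Let $\cG_0$ be the set of admissible return words, and let
$|\bfm|=m_1+\dots+m_r$. If $\cG_0$ is empty then, under \eqref{eq:hyp},
$H_s(k,\bfm)=0$ for $k\geq|\bfm|+2$. So we assume that it is not, and define
\begin{equation}
  \lambda_s=\sum_{g\in\cG_0}b^{-s|g|},\qquad
  N=\text{the number of words of minimal length in $\cG_0$.}
\end{equation}
We say that $\sum_{j\geq0}a_j$ has \emph{Borel sum} $S$ if
$\cB(u)=\sum_j a_ju^j/\Gamma(s+j)$ converges near $0$, continues analytically
along $[0,\infty)$, and $\int_0^\infty\e^{-u}u^{s-1}\cB(u)\rd u$ converges
absolutely to $S$. For $s=1$ this is Borel's usual method.

\begin{theo}[Modal expansion for several blocks]\label{thm:main}
  Assume \eqref{eq:hyp}, and let $s\geq1$ and $\bfm\in\NN_0^r$. There are
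  unique polynomials $P_j$, $j\geq0$, of degree at most $|\bfm|$, such that for
  every $J\geq0$
  \begin{equation}\label{eq:asymp}
    H_s(k,\bfm)=\sum_{j<J}P_j(k)\lambda_{s+j}^k
    +O\bigl(k^{|\bfm|}\lambda_{s+J}^k\bigr)\qquad(k\to\infty).
  \end{equation}
  Let $k\geq|\bfm|+2$, or only $k\geq1$ if $g_w$ is admissible. Then
  \begin{equation}\label{eq:main}
    H_s(k,\bfm)=\sum_{j=0}^\infty P_j(k)\lambda_{s+j}^k
  \end{equation}
  as a Borel sum. If $N=1$, the terms decay geometrically and
  \eqref{eq:main} holds as an ordinary sum.
\end{theo}

For $r=0$ and $s=1$ this is the expansion \eqref{eq:burnol}, with a new proof.
For Irwin's original series, where all blocks are digits, $g_w=w$ is admissible
and $N=1$. So for all $k\geq1$ and all $\bfm$ we have the convergent expansion
\begin{equation}
  H_1(k,\bfm)=\sum_{j=0}^\infty\frac{P_j(k)}{(b^{j+1}-b+r+1)^k}\;.
\end{equation}
Any of the digits can serve as $w$, so this covers every non-zero vector of
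counts.

With a single block one always has $N=1$. With two blocks $N\geq2$ is
possible, and then a summation method is really needed.

\begin{theo}[Divergence]\label{thm:div}
  Assume \eqref{eq:hyp} and $N\geq2$. There is a finite set
  $\cS\subset[1,\infty)$ such that the following holds for $s\notin\cS$, where
  $a_j$ denotes the $j$-th term of \eqref{eq:main}.
  \begin{enumerate}
  \item If $\bfm=\bz$, then $\limsup|a_j/j!|^{1/j}>0$ for every $k$.
  \item Suppose that each unit vector of $\NN_0^r$ is $\bk^+(g)$ for some
    return word $g$. Then the same holds for every $\bfm$, for all but at most
    $|\bfm|$ values of $k$.
  \end{enumerate}
  One can take $\cS=\emptyset$ if both words $0w$ and $(b-1)w$ belong to
  $\cG_0$. One can also do so if $b\geq2d+5$, where $d$ is the largest digit
  used in the blocks.
\end{theo}

For instance, consider the harmonic sum over the integers having $k$ digits
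$1$, no two of them adjacent ($w=1$, $v_1=11$, $m_1=0$). Its modal series
converges for $k\geq2$ in radix $2$, and diverges for every $k$ in all other
radices. For $w=12$, $v_1=21$, $m_1=0$, it converges for $k\geq2$ in radix $3$
and diverges for $b\geq4$.

For a reduced family with $b\geq2d+5$, the return words $(b-1)v_i(b-1)w$ show
that case~(2) applies. The criterion is then exact: for each $s\geq1$ and each
$\bfm$, the modal series converges for all large $k$ \emph{if and only if}
$N=1$. We do not know whether $\cS$ can always be taken empty.

Finally, the hypothesis of Theorem~\ref{thm:main} cannot be dropped.

\begin{theo}\label{thm:counter}
  Let $b$ be large enough and $w=0$. There are blocks $v_1,\dots,v_r$ of length
  at most $3$ such that $H_1(k,\bz)$ has an asymptotic expansion
  $\sum_{j\geq0}\alpha_j(2b^{-2j-2})^k$ with
  $\limsup|\alpha_j/j!|^{1/j}=\infty$. This series is not Borel summable for
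  any $k$.
\end{theo}

We take from \cite{burnolmodal} the factorization into return words, the return
operator, the exponentially tilted measures, and the elementary estimate
\eqref{eq:dist} below. The proof of \eqref{eq:burnol} given there rests on a
Riesz basis of eigenpolynomials, obtained from the concentration of the tilted
measures at one point. For $N\geq2$ there is no such concentration. Instead, we
expand the tilted measures in powers of the tilting parameter, and replace that
parameter by a dilation operator. This conjugates the return operator to one
with constant coefficients, in the manner of the dressing operators of
integrable hierarchies \cite{ueno}. Inverting the conjugation requires dividing
by one entire function, which is zero-free exactly when $N=1$. The classical
model for what happens otherwise is the Borel summation of the
Euler--Maclaurin series; see \cite[Ch.~XIII]{hardy} and \cite{costin}.

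Part~1 proves Theorem~\ref{thm:main}, and Part~2 proves
Theorems~\ref{thm:div} and~\ref{thm:counter}.

\tableofcontents

\section{Notation and preliminaries}

Hypothesis \eqref{eq:hyp} is in force except in the last section. For a word
$g$, let $n(g)$ be the integer it represents, and put
\begin{equation}
  x(g)=b^{-|g|}n(g),\qquad \phi_g(x)=x(g)+b^{-|g|}x .
\end{equation}
Then $\phi_g$ maps $[0,1]$ into itself and $\phi_{gg'}=\phi_g\circ\phi_{g'}$.
The notation $x(\cdot)$ is also used for infinite words.

Let $\cG$ be the language of all return words, and let
$\cR=\{g:k_w(wg)=1\}$. Let $\cL$ consist of the words with non-zero first digit
in which $w$ occurs exactly once, as a suffix. Cutting after each occurrence of
$w$ factors the positive integers with $k_w(n)=k\geq1$ uniquely as
$\cL\cG^{k-1}\cR$. A non-empty word in any of the three languages avoids $w$
once its last digit is removed. So each language has $O((b^p-1)^{i/p})$ words
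of length $i$, and the three series $\sum t^{|g|}$ have radius of convergence
larger than $1/b$. In particular $\sum_{g\in\cL}n(g)^{-1}<\infty$.

Hypothesis \eqref{eq:hyp} is used only through the identity
\begin{equation}\label{eq:add}
  \bk(ug)=\bk(u)+\bk^+(g)\qquad\text{if $u$ ends with $w$.}
\end{equation}
It holds because an occurrence of $v_i$ ending in $g$ cannot start before the
final $w$ of $u$.

A return word of length at most $p$ is a suffix of $w$, and a longer one ends
with $w$. As $|g_w|\leq p$, every return word ends with $g_w$. Put
\begin{equation}
  \tau=\min_{g\in\cG_0}|g|,\qquad \delta=\tau-|g_w|,\qquad
  x_w=x(g_wg_w\cdots),\qquad n_0=\min_{g\in\cL}n(g).
\end{equation}
Thus $0\leq\delta<\tau$. The case $\delta=0$ is the one where $g_w$ is
admissible, and it implies $N=1$. If $N\geq2$ then $\tau>p$. Also $n_0+x_w>1$,
since $n_0=1$ forces $w=1$ and $x_w=1/(b-1)$.

Fix $\bfm$ and let $M=|\bfm|$. Let $\bbA$ be the quotient of
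$\CC[y_1,\dots,y_r]$ by the monomials of degree greater than $M$. The component
on $\by^\ba$ of an $\bbA$-valued object $F$ is written $F^\ba$. For $\ve>0$,
$\|F\|_\ve=\sum_\ba|F^\ba|\ve^{|\ba|}$ is an algebra norm on $\bbA$, and we
take $\ve=1$ unless otherwise stated. The letter $C$ denotes positive constants
which may change from line to line.

\part{The modal expansion for several blocks}

\section{Laplace transforms and the return operator}

Put $\omega(g)=\by^{\bk^+(g)}\in\bbA$, and
\begin{equation}
  G(t)=\sum_{g\in\cG}\omega(g)t^{|g|},\qquad t_j=b^{-s-j},
\end{equation}
so that $G^\bz(t_j)=\lambda_{s+j}$. We attach to $\cR$, $\cG$ and $\cL$
respectively an entire function, the \emph{return operator}, and a functional:
\begin{align}
  E(\xi)&=\sum_{g\in\cR}\omega(g)b^{-s|g|}\e^{-\xi x(g)},\\
  (KF)(\xi)&=\sum_{g\in\cG}\omega(g)b^{-s|g|}\e^{-\xi x(g)}F(b^{-|g|}\xi),\\
  \Lambda(F)&=\frac1{\Gamma(s)}\sum_{g\in\cL}\by^{\bk(g)}
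    \int_0^\infty\xi^{s-1}\e^{-n(g)\xi}F(\xi)\rd\xi .
\end{align}
The operator $K$ acts on $\bbA$-valued entire functions and, compatibly, on
$\bbA[[\xi]]$. The expression $\Lambda(F)$ converges absolutely if $F$ has
polynomial growth on $[0,\infty)$.

By Equation~\eqref{eq:add}, $K^{k-1}E$ is the sum of
$\omega(u)b^{-s|u|}\e^{-\xi x(u)}$ over $u\in\cG^{k-1}\cR$. Since
$n(gu)=b^{|u|}(n(g)+x(u))$, we get
\begin{equation}\label{eq:rep}
  H_s(k,\bfm)=\Lambda(K^{k-1}E)^{\bfm}\qquad(k\geq1).
\end{equation}

\section{Tilted functionals with a complex parameter}

For $f\in C^1([0,1],\bbA)$, and $t$ such that $G(t)$ is invertible, let
\begin{equation}
  \sP_tf=\sum_{g\in\cG}\pi_g\,f\circ\phi_g,\qquad
  \pi_g=G(t)^{-1}\omega(g)t^{|g|}.
\end{equation}
For $r=0$ and $t>0$, the invariant measure of $\sP_t$ is a tilted measure of
\cite{burnolmodal}. In general the weights $\pi_g$ are not positive, and we
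obtain a functional on $C^1$.

\begin{prop}\label{prop:nu}
  There is $t_*\in(0,1/b)$ with the following properties.
  \begin{enumerate}
  \item Let $0<t\leq1/b$, or let $t$ be complex with $0<|t|\leq t_*$. Then
    $\sP_t^nf$ converges uniformly to a constant $\nu_t(f)$. The
    $\bbA$-linear functional $\nu_t$ is bounded on $C^1$, $\nu_t(1)=1$, and
    $\nu_t\sP_t=\nu_t$.
  \item For each $k\geq1$ there are functionals $\mu_{k,l}$ on $C^1$, of norm
    at most $C_kt_*^{-l}$, such that for $0<|t|<t_*$
    \begin{equation}\label{eq:laurent}
      G(t)^{k-1}\nu_t=\sum_{l\in\ZZ}t^l\mu_{k,l},\qquad
      \mu_{k,l}^\ba=0\ \text{ if }\ l<\tau(k-1)-\delta|\ba|.
    \end{equation}
  \item $\mu_{1,0}^\bz$ is the law of $x(g_1g_2\cdots)$, where the $g_i$ are
    independent and uniform among the $N$ shortest words of $\cG_0$.
  \item If $\delta=0$, then $\mu_{1,0}$ is evaluation at $x_w$, and
    $\mu_{1,l}(f)$ depends only on the restriction of $f$ to
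    $I_l=\{x\in[0,1]:|x-x_w|\leq1-b^{-l}\}$.
  \end{enumerate}
\end{prop}

\begin{proof}
  Suppose that $\sum_g\|\pi_g\|_\ve\leq\frac32$ for some $\ve$. As
  $\sum_g\pi_g=1$ and $\phi_g'\leq\frac12$, we have in the associated sup-norm
  \begin{equation}
    \|(\sP_tf)'\|\leq\tfrac34\|f'\|,\qquad \|\sP_tf-f\|\leq\tfrac32\|f'\|.
  \end{equation}
  So $\sP_t^nf$ tends to a constant, and
  \begin{equation}\label{eq:geom}
    \|\sP_t^nf-\nu_t(f)\|\leq6(3/4)^n\|f'\|\qquad(n\geq0).
  \end{equation}
  This gives (1) for such $t$. If $0<t\leq1/b$, then $\sum_g\|\pi_g\|_\ve\to1$
  as $\ve\to0$, so a suitable $\ve$ exists.

  For small complex $t$, take $\ve=\ve_0|t|^\delta$. Consider the sum of
  $\|\omega(g)\|_\ve|t|^{|g|-\tau}$ over all return words other than the $N$
  shortest admissible ones. Those with $|g|>\tau$ contribute $O(|t|)$. The
  finitely many others are not admissible and have $|g|-\tau\geq-\delta$, so
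  each contributes at most $\ve_0$. Choose $\ve_0$ and $t_*$ so that the sum is
  at most $\frac15$ for $0<|t|\leq2t_*$. Then
  $\|t^{-\tau}G(t)-N\|_\ve\leq\frac15$, and
  $\sum_g\|\pi_g\|_\ve\leq(N+\frac15)/(N-\frac15)\leq\frac32$. This completes
  (1).

  By Equation~\eqref{eq:geom} the convergence is locally uniform in $t$, so
  $\nu_t(f)$ is holomorphic for $0<|t|<2t_*$. For scalar $f$, the same equation
  with $n=0$ gives
  \begin{equation}
    \bigl|\bigl(G(t)^{k-1}\nu_t(f)\bigr)^\ba\bigr|
    \leq C_k|t|^{\tau(k-1)-\delta|\ba|}\|f\|_{C^1}.
  \end{equation}
  Now (2) follows from Cauchy's estimates. Moreover $\mu_{1,l}(f)$ is the
  limit, as $n\to\infty$, of the coefficient of $t^l$ in $(\sP_t^nf)(x_w)$. The
  operator $\sP_t^\bz$ is holomorphic at $t=0$, where it is the average over
  the $N$ shortest admissible words. This gives (3).

  Let $\delta=0$. Write $g\in\cG$ as $g'g_w$, so that $\pi_g$ is holomorphic at
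  $t=0$ and is $O(t^{|g'|})$. As $x_w$ is the fixed point of $\phi_{g_w}$, we
  have $\phi_g(x_w)-x_w=x(g')-(1-b^{-|g'|})x_w$. Hence
  \begin{equation}\label{eq:dist}
    |\phi_g(x)-x_w|\leq1-b^{-|g'|}+b^{-|g'|}|x-x_w| .
  \end{equation}
  The coefficient of $t^l$ in $(\sP_t^nf)(x_w)$ involves $f$ only at the points
  $\phi_{g_1\cdots g_n}(x_w)$ with $\sum|g_i'|\leq l$. By \eqref{eq:dist} and
  induction on $n$, these points lie in $I_l$. For $l=0$ the coefficient is
  $f(x_w)$. This proves (4).
\end{proof}

\section{Eigenfunctions and asymptotics}

From now on functionals act on the variable $x$. Define the entire functions
\begin{equation}
  e_j(\xi)=\xi^j\nu_{t_j}(\e^{-\xi x})=\xi^j+O(\xi^{j+1}),\qquad j\geq0.
\end{equation}
Invariance of $\nu_{t_j}$ gives
\begin{equation}
  (Ke_j)(\xi)=\xi^jG(t_j)\,\nu_{t_j}\bigl(\sP_{t_j}\e^{-\xi x}\bigr)
  =G(t_j)e_j(\xi).
\end{equation}
By triangularity there are unique \emph{right modal coefficients}
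$\rho_j\in\bbA$ with $E=\sum_j\rho_je_j$ in $\bbA[[\xi]]$. With
$(s)_j=\Gamma(s+j)/\Gamma(s)$, we have $\Lambda(e_j)=(s)_jL_j$, where
\begin{equation}
  L_j=\sum_{g\in\cL}\by^{\bk(g)}\,\nu_{t_j}\bigl((n(g)+x)^{-s-j}\bigr)
\end{equation}
are the \emph{left modal coefficients}. Put
\begin{equation}\label{eq:modes}
  A_j(k)=(s)_j\,L_j\,G(t_j)^{k-1}\rho_j,\qquad F_J=E-\sum_{j<J}\rho_je_j .
\end{equation}
Then, for every $J$,
\begin{equation}\label{eq:split}
  \Lambda(K^{k-1}E)=\sum_{j<J}A_j(k)+\Lambda(K^{k-1}F_J).
\end{equation}

The element $\eta_j=G(t_j)/\lambda_{s+j}-1$ has no constant term, so
\begin{equation}\label{eq:binom}
  G(t_j)^{k-1}=\lambda_{s+j}^{k-1}\sum_{i=0}^M\binom{k-1}{i}\eta_j^i .
\end{equation}
Hence $A_j(k)^\bfm=P_j(k)\lambda_{s+j}^k$ for a polynomial $P_j$ of degree at
most $M$.

\begin{prop}
  These polynomials satisfy Equation~\eqref{eq:asymp}, and no others do.
\end{prop}

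\begin{proof}
  We have $F_J=O(\xi^J)$ on all of $[0,\infty)$. Near $0$ this holds by
  construction. At infinity it holds because $E$ is bounded and
  $e_j=O(\xi^{j+1})$. The components of the weights $\omega(g)$ are
  non-negative and $\e^{-\xi x(g)}\leq1$, so
  $\|K^{k-1}F_J(\xi)\|\leq C\xi^J\|G(t_J)^{k-1}\|$ with $C$ independent of $k$.
  Now use Equations~\eqref{eq:rep}, \eqref{eq:split} and~\eqref{eq:binom}.
  Uniqueness holds because the $\lambda_{s+j}$ are positive and strictly
  decreasing.
\end{proof}

\section{The generating function of the right modal coefficients}

We introduce the dilation $T$ and the functions $\psi_l$ and $\psi$:
\begin{equation}
  (Tf)(\xi)=b^{-s}f(\xi/b),\qquad \psi_l(\xi)=\mu_{1,l}(\e^{-\xi x}),\qquad
  \psi=\psi_0^\bz .
\end{equation}
Since $T\xi^j=t_j\xi^j$, substituting $T$ for $t$ in
Equation~\eqref{eq:laurent} handles all the high modes at once. To be precise,
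let $t_J<t_*$, and let $f=\sum_{j\geq J}f_j\xi^j$ be holomorphic near $0$. Then
$T^lf=O(t_J^l)$ near $0$ as $l\to\infty$. So the left-hand side of
\begin{equation}\label{eq:dress}
  \sum_l\mu_{k,l}(\e^{-\xi x})\,(T^lf)(\xi)
  =\sum_{j\geq J}f_j\,G(t_j)^{k-1}e_j(\xi)
\end{equation}
converges uniformly near $0$, and the identity holds in $\bbA[[\xi]]$.

Let $\Omega=\CC$ if $N=1$, and
$\Omega=\{\operatorname{Re}\xi>-1,\ |\operatorname{Im}\xi|<1\}$ if $N\geq2$. If
$\delta=0$, fix $\gamma$ with $1<\gamma<\min(\frac74,n_0+x_w)$ and set
$\gamma_\ba=\gamma$ for all $\ba$. If $\delta\geq1$, set
$\gamma_\ba=\frac72b^{\delta|\ba|}-\frac54$.

\begin{prop}\label{prop:key}
  For $J$ large enough, $f(\xi)=\sum_{j\geq J}\rho_j\xi^j$ converges near $0$.
  Each component $f^\ba$ extends holomorphically to $b^{-\delta|\ba|}\Omega$,
  and there
  \begin{equation}\label{eq:key}
    |f^\ba(\xi)|\leq C|\xi|^J\e^{\gamma_\ba|\xi|}.
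  \end{equation}
\end{prop}

\begin{proof}
  By Equation~\eqref{eq:dress} with $k=1$ and the uniqueness of the $\rho_j$,
  it suffices to find a function $f$ with these bounds such that
  \begin{equation}\label{eq:solve}
    \sum_l\psi_l\,T^lf=F_J .
  \end{equation}

  We first show that
  \begin{equation}
    \max_{0\leq x\leq1}|\e^{-\xi x}|\leq C\e^{|\xi|}|\psi(\xi)|
    \qquad(\xi\in\Omega).
  \end{equation}
  By Proposition~\ref{prop:nu}(3), $\psi$ is the Laplace transform of a
  probability measure on $[0,1]$. If $N=1$ this is a point mass and the bound
  is clear. If $N\geq2$, the left-hand side is at most $\e$ on $\Omega$, and
  $\operatorname{Re}\psi(\xi)\geq\cos(1)\e^{-|\xi|}$ there.

  Consequently $F_J/\psi=O(|\xi|^J\e^{|\xi|})$ on $\Omega$, and
  \begin{equation}\label{eq:psil}
    \|\psi_l(\xi)/\psi(\xi)\|\leq Ct_*^{-l}(1+|\xi|)\e^{|\xi|}
    \qquad(\xi\in\Omega).
  \end{equation}
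  For $l\geq1$, put $\chi_l=\psi_l/\psi$ and $c=1$ if $\delta=0$. Put
  $\chi_l=\psi_l^\bz/\psi$ and $c=2$ if $\delta\geq1$. In both cases
  \begin{equation}\label{eq:chi}
    \|\chi_l(\xi)\|\leq Ct_*^{-l}(1+|\xi|)\e^{c(1-b^{-l})|\xi|}
    \qquad(\xi\in\Omega).
  \end{equation}
  For $\delta\geq1$ this follows from \eqref{eq:psil}. For $\delta=0$ we have
  $\chi_l(\xi)=\mu_{1,l}(\e^{-\xi(x-x_w)})$. By Proposition~\ref{prop:nu}(4) we
  may replace the exponential by the $C^1$ function which agrees with it on
  $I_l$ and is affine on each side of $I_l$, and \eqref{eq:chi} follows.

  Let $X_\ba$ be the Banach space of holomorphic functions on
  $b^{-\delta|\ba|}\Omega$ with finite norm
  $\sup|\xi|^{-J}\e^{-\gamma_\ba|\xi|}\|f(\xi)\|$. As $\gamma_\ba>c$,
  Equation~\eqref{eq:chi} bounds the norm of $\chi_lT^l$ on $X_\ba$ by
  \begin{equation}
    C(t_J/t_*)^l\sup_{u\geq0}\,(1+u)\e^{-(\gamma_\ba-c)u/2},
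  \end{equation}
  with $C$ independent of $J$ and $l$. So for large $J$ the operator
  $D=1+\sum_{l\geq1}\chi_lT^l$ is invertible on every $X_\ba$, $|\ba|\leq M$.

  If $\delta=0$, then $\psi_0=\psi$ and $\psi_l=0$ for $l<0$. So
  $f=D^{-1}(F_J/\psi)$ solves Equation~\eqref{eq:solve}.

  If $\delta\geq1$, we solve for the components by induction on $|\ba|$.
  Equation~\eqref{eq:solve} reads
  \begin{equation}\label{eq:comp}
    Df^\ba=\frac{F_J^\ba}{\psi}
    -\sum_{\bz\neq\bc\leq\ba}\ \sum_{l\geq-\delta|\bc|}
      \frac{\psi_l^\bc}{\psi}\,T^lf^{\ba-\bc}.
  \end{equation}
  By induction and \eqref{eq:psil}, each inner sum is holomorphic on
  $b^{-\delta|\ba|}\Omega$ and bounded by
  $C|\xi|^J(1+|\xi|)\e^{\gamma'|\xi|}$, where
  \begin{equation}
    \gamma'=1+b^{\delta|\bc|}\gamma_{\ba-\bc}
    =\tfrac72b^{\delta|\ba|}+1-\tfrac54b^{\delta|\bc|}
    \leq\gamma_\ba-\tfrac14 .
  \end{equation}
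  So the right-hand side of \eqref{eq:comp} lies in $X_\ba$, and we apply
  $D^{-1}$.
\end{proof}

\section{Proof of the main Theorem}

Let $k\geq1$ if $\delta=0$, and $k\geq M+2$ otherwise. Take $J$ and $f$ from
Proposition~\ref{prop:key}. We claim that the Borel transform of
$\sum_{j\geq J}A_j(k)$ is
\begin{equation}\label{eq:borel}
  \cB(u)=\frac1{\Gamma(s)}\sum_{g\in\cL}\by^{\bk(g)}\sum_l
  \mu_{k,l}\Bigl((n(g)+x)^{-s}\,(T^lf)\Bigl(\frac{u}{n(g)+x}\Bigr)\Bigr).
\end{equation}

We first estimate the terms. Let $\delta\geq1$, so that $\tau\geq2$. The
component $\mu_{k,l}^\bc$ meets $f^\ba$ only if $|\ba|+|\bc|\leq M$. By
Equation~\eqref{eq:laurent} it then vanishes unless
\begin{equation}
  l\geq\tau(M+1)-\delta|\bc|\geq2+\delta|\ba| .
\end{equation}
For such $l$, Proposition~\ref{prop:key} shows that $T^lf^\ba$ is holomorphic
on $4\Omega$, with
\begin{equation}\label{eq:78}
  |T^lf^\ba(\xi)|\leq Ct_J^l|\xi|^J\e^{7|\xi|/8}.
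\end{equation}
If $\delta=0$, this bound holds for all $l\geq1$, because $\gamma<\frac74$. In
both cases Cauchy's estimate gives the same bound on $\Omega$ for the
derivative, with $1+|\xi|$ in place of $|\xi|$.

The only remaining term has $\delta=0$, $k=1$ and $l=0$. There $\mu_{1,0}$ is
evaluation at $x_w$, and we use \eqref{eq:key} together with
$\gamma/(n_0+x_w)<1$.

So for some $\theta<1$, the term of \eqref{eq:borel} indexed by $(g,l)$ is at
most $Cn(g)^{-s}(t_J/t_*)^l\e^{\theta|u|}$ for $u\in\Omega$. Therefore $\cB$ is
holomorphic on $\Omega$ and
\begin{equation}\label{eq:theta}
  \|\cB(u)\|\leq C\e^{\theta|u|}\qquad(u\in\Omega).
\end{equation}
It is $O(u^J)$ at $0$. For $j\geq J$, by Equation~\eqref{eq:laurent}, the
coefficient of $u^j$ is
\begin{equation}
  \frac{\rho_j}{\Gamma(s)}\sum_{g\in\cL}\by^{\bk(g)}
  \sum_lt_j^l\,\mu_{k,l}\bigl((n(g)+x)^{-s-j}\bigr)
  =\frac{L_jG(t_j)^{k-1}\rho_j}{\Gamma(s)}=\frac{A_j(k)}{\Gamma(s+j)}\;.
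\end{equation}
This proves the claim.

Now integrate Equation~\eqref{eq:borel} against $\e^{-u}u^{s-1}$, and
substitute $u=(n(g)+x)\xi$ inside each functional. By the estimates above, the
integrals converge in the $C^1$ norm both before and after the substitution
(for the exceptional term, only convergence at $x=x_w$ is needed). Their
contributions are again $O(n(g)^{-s}(t_J/t_*)^l)$, so all interchanges are
justified. We obtain
\begin{equation}
  \int_0^\infty\e^{-u}u^{s-1}\cB(u)\rd u
  =\Lambda\Bigl(\sum_l\mu_{k,l}(\e^{-\xi x})\,T^lf\Bigr)
  =\Lambda(K^{k-1}F_J).
\end{equation}
For the last equality, the two functions are holomorphic on $\Omega$, and by
Equation~\eqref{eq:dress} they have the same Taylor series. With
Equations~\eqref{eq:rep} and~\eqref{eq:split}, this proves \eqref{eq:main} as a
Borel sum.

If $N=1$, then $\Omega=\CC$. Cauchy's estimate on $|u|=j/\theta$, applied to
\eqref{eq:theta}, gives
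\begin{equation}
  \|A_j(k)\|\leq C\,\Gamma(s+j)(\e\theta/j)^j=O(j^s\theta^j).
\end{equation}
So the Taylor series of $\cB$ may be integrated termwise, and the Borel sum is
the ordinary sum. Theorem~\ref{thm:main} is proved.\qed

\medskip
If the blocks $v_i$ are weighted instead of being counted exactly, the same
proof gives convergence whatever $N$ is, and for every $k\geq1$.

\begin{prop}
  Assume \eqref{eq:hyp}, and let $s\geq1$ and $y_1,\dots,y_r\in(0,1]$. There
  are numbers $\alpha_j$ such that for every $k\geq1$, with geometric
  convergence,
  \begin{equation}
    \sum_{\bfm}H_s(k,\bfm)\,\by^\bfm=\sum_{j=0}^\infty\alpha_j
    \Bigl(\sum_{g\in\cG}\by^{\bk^+(g)}b^{-(s+j)|g|}\Bigr)^k .
  \end{equation}
\end{prop}

\begin{proof}
  Repeat Part~1 with $\bbA=\CC$ and the numerical weights
  $\omega(g)\in(0,1]$. Every return word now counts as admissible, so we are in
  the case $\delta=0$, $N=1$, $M=0$. The only change is in the proof of
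  Proposition~\ref{prop:nu}: the bound $\sum_g|\pi_g|\leq\frac32$ for small $t$
  now follows from $t^{-\tau}G(t)=\omega(g_w)+O(t)$.
\end{proof}

\part{Divergent modal series}

\section{Divergence outside a finite set of exponents}

In this section and the next, $N\geq2$. Unless otherwise stated $\bfm=\bz$, so
$\bbA=\CC$ and the $\nu_{t_j}$ are probability measures. We write $t=b^{-s}$
and $\cR_0=\{g\in\cR:\bk^+(g)=\bz\}$. We define $\cS$ as the set of $s\geq1$
for which the equation
\begin{equation}\label{eq:KU}
  KU=E
\end{equation}
has an entire solution $U$.

\begin{prop}
  Assertions (1) and (2) of Theorem~\ref{thm:div} hold for $s\notin\cS$.
\end{prop}

\begin{proof}
  We have $\lambda_{s+j}\geq t_j^\tau$ and $|e_j(\xi)|\leq|\xi|^j\e^{|\xi|}$.
  If $\sum\rho_j\xi^j$ were entire, then $\sum\rho_j\lambda_{s+j}^{-1}e_j$ would
  be an entire solution of \eqref{eq:KU}. So $\limsup|\rho_j|^{1/j}>0$.

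  As $N\geq2$, some word of $\cG_0$ is $uw$ with $u$ containing a non-zero
  digit. Deleting its leading zeros gives $g\in\cL$ with $\bk(g)=\bz$, whence
  $L_j\geq(n(g)+1)^{-s-j}$. Since $(s)_j\geq j!$, assertion (1) follows from
  Equation~\eqref{eq:modes}.

  For general $\bfm$, let $\eta_{j,i}$ be the coefficient of $y_i$ in $\eta_j$.
  By Equation~\eqref{eq:binom}, the coefficient of $k^M$ in $P_j$ is the
  constant $P_j$ of the case $\bfm=\bz$, multiplied by
  $\prod_i\eta_{j,i}^{m_i}/m_i!$. Under the assumption of (2),
  $\eta_{j,i}\geq C^{-j-1}$. Suppose that $|P_j(k)/j!|^{1/j}\to0$ for $M+1$
  values of $k$. By Lagrange interpolation the same would hold for the
  coefficient of $k^M$, contradicting (1).
\end{proof}

\begin{prop}
  The set $\cS$ is finite.
\end{prop}

\begin{proof}
  Let $q_i(\xi)$ be the sum of $\e^{-\xi x(g)}$ over the words $g\in\cG_0$ of
  length $\tau+i$. With $V(\xi)=t^\tau U(b^{-\tau}\xi)$,
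  Equation~\eqref{eq:KU} becomes
  \begin{equation}\label{eq:V}
    q_0(\xi)V(\xi)=\sum_{g\in\cR_0}t^{|g|}\e^{-\xi x(g)}
    -\sum_{i\geq1}t^iq_i(\xi)V(b^{-i}\xi).
  \end{equation}
  The function $q_0$ is a polynomial in $\exp(-b^{-\tau}\xi)$ with $N\geq2$
  terms, so it has zeros. Let $\xi_0\neq0$ be one of least modulus.

  Consider the operator $V\mapsto V+\sum_{i\geq1}t^i(q_i/q_0)V(b^{-i}\,\cdot)$
  on the disk algebra of $\{|\xi|\leq\frac34|\xi_0|\}$. It is a compact
  perturbation of the identity, and it is holomorphic in $t$ on a disk of
  radius larger than $1/b$. For $0\leq t\leq1/b$ it is injective, because it
  multiplies the first non-zero Taylor coefficient by a positive number. So it
  is invertible for these $t$. Hence \eqref{eq:V} has a unique solution $V_t$
  in the disk algebra, and $V_t$ is holomorphic in $t$ near $[0,1/b]$.

  Let $Z(t)$ be the right-hand side of \eqref{eq:V} for $V=V_t$ and
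  $\xi=\xi_0$. It is holomorphic near $[0,1/b]$, and $Z(0)=1$ because $\cR_0$
  contains the empty word. So $Z$ has finitely many zeros in $[0,1/b]$. If
  $s\in\cS$, then \eqref{eq:V} holds at $\xi_0$, and so $Z(b^{-s})=0$.
\end{proof}

\section{Two cases with no exceptional exponent}

We use the Paley--Wiener--Schwartz theorem \cite[Th.~7.3.1]{hormander}: an
entire function is the Laplace transform of a distribution supported in a
compact interval $I$ if and only if it is
$O\bigl((1+|\xi|)^C\max_{x\in I}|\e^{-\xi x}|\bigr)$. We then say that the
function is \emph{carried by} $I$. The next proposition completes the proof of
Theorem~\ref{thm:div}.

\begin{prop}
  If $0w$ and $(b-1)w$ belong to $\cG_0$, or if $b\geq2d+5$, then $\cS$ is
  empty.
\end{prop}

\begin{proof}
  Since $\tau>p$, we can write $\cG_0=\cG'w$, where $\cG'\subset\cR_0$ consists
  of non-empty words. In particular $\bk(w)=\bz$, so every digit larger than
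  $d$ belongs to $\cG'$. Thus $b-1\in\cG'$ in both cases. Let $a_0$ be the least
  digit belonging to $\cG'$, and let $\beta=a_0b/(b-1)$. Then $\beta=0$ in the
  first case, and $\beta\leq d+2$ in the second.

  Suppose that $U$ is an entire solution of \eqref{eq:KU}. Then
  $W(\xi)=t^p\e^{-\xi x(w)}U(b^{-p}\xi)$ satisfies
  \begin{equation}\label{eq:W}
    \sum_{g\in\cG'}t^{|g|}\e^{-\xi x(g)}W(b^{-|g|}\xi)=E(\xi).
  \end{equation}

  \emph{Step 1: $W$ is carried by $[-\beta,1]$.} Let $h(\xi)$ and $h_1(\xi)$ be
  the maxima of $|\e^{-\xi x}|$ over $[-\beta,1]$ and $[-\beta/b^2,1]$
  respectively. Then $|E|\leq Ch_1$, and
  $|\e^{-\xi x(g)}|h(b^{-|g|}\xi)\leq h_1(\xi)$ if $|g|\geq2$.

  The one-letter words contribute $t\,q(\xi)W(\xi/b)$ to \eqref{eq:W}, where $q$
  is a polynomial in $\e^{-\xi/b}$ with extreme exponents $a_0$ and $b-1$. Note
  that $(a_0-\beta)/b=-\beta/b^2$. So $h_1(\xi)\leq C|q(\xi)|h(\xi/b)$ outside
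  disjoint disks of a fixed small radius around the zeros of $q$.

  Put $m(R)=\max_{|\xi|\leq R}|W(\xi)|/h(\xi)$. Equation~\eqref{eq:W} outside
  the disks, and the maximum principle inside them, give
  \begin{equation}
    m(R/b)\leq C\bigl(1+m((R+1)/b^2)\bigr).
  \end{equation}
  So $m$ has polynomial growth, as required.

  \emph{Step 2: $W$ is carried by $[0,1]$.} For each digit $a$ put
  \begin{equation}\label{eq:Y}
    Y_a(\xi)=\sum_{g:\,ag\in\cG'}t^{|g|}\e^{-\xi x(g)}W(b^{-|g|}\xi)
    -\sum_{g:\,ag\in\cR_0}t^{|g|}\e^{-\xi x(g)} .
  \end{equation}
  These functions are carried by $[-\beta,1]$. Sorting the words in
  \eqref{eq:W} by their first digit gives
  \begin{equation}\label{eq:sumY}
    \sum_{a\in\Sigma_b}\e^{-a\xi}Y_a(\xi)=1/t .
  \end{equation}

  In the first case $\beta=0$ and there is nothing more to prove. In the
  second, the digits $a>d$ occur in no block, so the corresponding $Y_a$ are
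  all equal. Suppose that they are not zero, and let $x_+\geq-\beta$ be the
  largest point in the support of their distribution. Then $b-1+x_+\geq d+2$.
  This point lies in the support of the term $a=b-1$ of \eqref{eq:sumY} and of
  no other term on either side, which is impossible.

  So $Y_{b-1}=0$. The term of $Y_{b-1}$ with $g$ empty in the first sum of
  \eqref{eq:Y} is $W$, and the rest is carried by $[-\beta/b,1]$. Hence $W$ is
  carried by $[-\beta/b,1]$. Repeating this, it is carried by $[0,1]$.

  \emph{Step 3: the end-points.} Now every $Y_a$ is carried by $[0,1]$. By
  \eqref{eq:sumY} its distribution vanishes on $(0,1)$. So
  $Y_a=Q_a+\e^{-\xi}\widetilde Q_a$ with polynomials $Q_a$, $\widetilde Q_a$,
  and
  \begin{equation}\label{eq:Q}
    Q_0=1/t,\qquad Q_{b-1}+\widetilde Q_{b-2}=0,\qquad\widetilde Q_{b-1}=0 .
  \end{equation}
  Put $\widetilde W(\xi)=\e^{-\xi}W(-\xi)$ and
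  \begin{equation}
    S_a=\sum_{i:\,a0^i\in\cG'}T^i,\qquad
    \widetilde S_a=\sum_{i:\,a(b-1)^i\in\cG'}T^i,\qquad
    R_a=\sum_{i:\,a0^i\in\cR_0}t^i .
  \end{equation}
  Both $W$ and $\widetilde W$ have polynomial growth on $[0,\infty)$. A word $g$
  which is not a power of $0$ has $x(g)\geq b^{-|g|}$. A word which is not a
  power of $b-1$ has $1-x(g)-b^{-|g|}\geq b^{-|g|}$. Applying dominated
  convergence to the series for $Y_a(\xi)$ and for $\e^{-\xi}Y_a(-\xi)$, we
  get, as $\xi\to+\infty$,
  \begin{equation}\label{eq:ends}
    S_aW=Q_a(\xi)+R_a+o(1),\qquad
    \widetilde S_a\widetilde W=\widetilde Q_a(-\xi)+o(1).
  \end{equation}

  The operators $S_a$ and $\widetilde S_a$ commute, and they preserve the
  continuous functions on $[0,\infty)$ which tend to zero. As
  $\widetilde Q_{b-1}=0$, it follows that $\widetilde S_{b-1}$ sends the
  polynomial $\widetilde Q_{b-2}(-\xi)$ to $o(1)$. But $\widetilde S_{b-1}$
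  multiplies each monomial by a positive number, because $b-1\in\cG'$. So
  $\widetilde Q_{b-2}=0$, and $Q_{b-1}=0$ by \eqref{eq:Q}.

  Let $\sigma_a=S_a1$. Computing the limit of $S_0S_{b-1}W$ in two ways from
  \eqref{eq:ends} gives the equality in the chain
  \begin{equation}
    2+R_0\leq\sigma_{b-1}(1/t+R_0)=\sigma_0R_{b-1}\leq2R_0\leq2+R_0 .
  \end{equation}
  The inequalities come from $\sigma_{b-1}\geq1$, $\sigma_0\leq R_0$ and
  $R_a\leq(1-t)^{-1}\leq2\leq1/t$. So all of them are equalities. This forces
  $t=\frac12$, $b=2$, $\sigma_1=1$ and $\sigma_0=R_1=2$.

  Thus $0^iw\in\cG_0$ and $10^i\in\cR_0$ for all $i\geq1$. If $i$ exceeds the
  lengths of all the blocks, any occurrence of a block in $w10^iw$ lies within
  $w10^i$ or within $0^iw$. Hence $10^i\in\cG'$, which contradicts
  $\sigma_1=1$.
\end{proof}

\section{What happens without the hypothesis}

We prove Theorem~\ref{thm:counter}. Let $b\geq5$, $B=b^2$ and $w=0$. Consider
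the directed graph on two vertices with one edge from $i$ to $i'$ for each pair
$(i,i')$. Label that edge by the digit $d_{ii'}$, where
\begin{equation}
  (d_{ii'})=\begin{pmatrix}1&4\\2&3\end{pmatrix},\qquad\text{and put}\quad
  \sA(\xi)=\bigl(\e^{-d_{ii'}\xi}\bigr).
\end{equation}
The blocks $v_i$, all forbidden, are the digits larger than $4$, the block
$00$, the blocks $aa'$ with $1\leq a,a'\leq4$, and the blocks $a0a'$ for which
the edge $a'$ does not start where the edge $a$ ends. Only these last blocks
violate \eqref{eq:hyp}.

The integers counted by $H_1(k,\bz)$ are then $a_10a_20\cdots a_k0$ and
$a_10\cdots a_k0a_{k+1}$, where $a_1,a_2,\dots$ is a path. With $\Un$ the
column $(1,1)^{\mathsf T}$, we redefine
\begin{equation}
  \begin{gathered}
    E=\Un+b^{-1}\sA\Un,\qquad (KF)(\xi)=B^{-1}\sA(\xi)F(\xi/B),\\
    \Lambda(F)=b\int_0^\infty\Un^{\mathsf T}\sA(B\xi)F(\xi)\rd\xi .
  \end{gathered}
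\end{equation}
As for Equation~\eqref{eq:rep}, after rescaling $\xi$ by $b$, we have
$H_1(k,\bz)=\Lambda(K^{k-1}E)$.

Let $\Phi_i(\xi)$ be the expectation of $\exp(-\xi\sum_{n\geq1}a_nB^{1-n})$ for
a uniformly random infinite path starting at vertex $i$. The column $\Phi$ is
entire and satisfies $\sA(\xi)\Phi(\xi/B)=2\Phi(\xi)$. So $e_j=\xi^j\Phi$ is an
eigenfunction of $K$ with eigenvalue $2B^{-j-1}$. Also
$\Lambda(e_j)\geq j!\,(B+5)^{-j-1}$.

The eigenvalues of $\sA(0)$ are $2$ and $0$. So there is a unique row $\Psi$ of
formal power series with
\begin{equation}\label{eq:Psi}
  \Psi(\xi)\sA(\xi)=2\Psi(\xi/B),\qquad\Psi(0)=(\tfrac12,\tfrac12).
\end{equation}
The series $\Psi\Phi$ is invariant under $\xi\mapsto\xi/B$, hence equals $1$.
Put $\rho=\Psi E=\sum\rho_j\xi^j$, so that $\Psi(E-\rho\Phi)=0$.

If $\Psi F=0$, then $\Psi KF=0$. Moreover the first non-zero coefficient of $F$
then lies in the kernel of $\sA(0)$, so $KF$ vanishes to a higher order than
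$F$. It follows that $K^J(E-\sum_{j<J}\rho_je_j)$ is $O(\xi^J)$ at $0$, and
hence on $[0,\infty)$. Each further application of $K$ multiplies this bound by
at most $2B^{-J-1}$. This gives the asymptotic expansion
\begin{equation}
  H_1(k,\bz)\sim\sum_{j\geq0}\alpha_j(2B^{-j-1})^k,\qquad
  \alpha_j=\tfrac12B^{j+1}\rho_j\Lambda(e_j).
\end{equation}
It remains to show that $\rho$ has radius of convergence zero when $b$ is
large.

Suppose that $\rho$ converges near $0$. As $\xi\to+\infty$ we have $E\to\Un$
and $\Phi_2/\Phi_1\to0$, so $\det(\Phi,E)$ is not identically zero. Thus the
power series $\Psi=(1,\rho)(\Phi,E)^{-1}$ converges near $0$. The determinant
$\det\sA=\e^{-4\xi}-\e^{-6\xi}$ has no zero with $0<|\xi|<\pi$, so
Equation~\eqref{eq:Psi} extends $\Psi$ holomorphically to $|\xi|<\pi$.

Let $S=\max_{|\xi|=1}\|\Psi(\xi)-\Psi(0)\|$. Schwarz's lemma gives
$\|\Psi(\xi/B)-\Psi(0)\|\leq S/B$ on the unit circle. So \eqref{eq:Psi} yields
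$S\leq C_0(1+S/B)$ with an absolute constant $C_0$. For $B\geq2C_0$ we conclude
that $\|\Psi'(0)\|\leq S\leq2C_0$.

On the other hand, differentiate \eqref{eq:Psi} at $0$ and multiply on the
right by the vector $v=(1,-1)^{\mathsf T}$, which $\sA(0)$ annihilates. This
gives
\begin{equation}
  \Psi'(0)\,v=\tfrac B2\,\Psi(0)\,\sA'(0)\,v=B .
\end{equation}
For large $b$ this contradicts the bound on $\Psi'(0)$, and
Theorem~\ref{thm:counter} is proved.\qed

\end{document}
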